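\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{Recognizing AT-free graphs in truly subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Oh}{{\cal O}}
\newcommand{\tOh}{\tilde{\cal O}}

\begin{document}

\maketitle

\begin{abstract}
Three pairwise nonadjacent vertices form an {\em asteroidal triple} (AT) if every two of them are joined by a path that misses the closed neighbourhood of the third. Nogler, Totschnig and Vassilevska Williams (2026) recently proved that an AT can be detected in the time needed to multiply two $n \times n$ matrices, where $n$ is the number of vertices. Their algorithm, like the earlier ones, takes at least quadratic time even on sparse graphs. We prove that $n$ can be replaced by $\sqrt m$, where $m$ is the number of edges. Specifically, we give a deterministic algorithm that finds an AT in a connected graph, or reports that there is none, in $\Oh(m^{\omega/2+\varepsilon})$ time for every $\varepsilon>0$, where $\omega$ is the matrix multiplication exponent. This is in $\Oh(m^{1.186})$. A combinatorial version runs in $\tOh(m^{3/2})$ time, and both versions run in quasi linear time on graphs of bounded degeneracy. At every edge density, improving either exponent would give a faster algorithm of the same kind for triangle detection.
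\end{abstract}

\section{Introduction}\label{sec:intro}

Our notation is that of~\cite{BoM08}. Graphs are finite and simple. The input graph $G$ is connected, and it has $n \geq 2$ vertices and $m$ edges. (A disconnected graph can be processed one component at a time.) We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex $v$, and $N(X)$ for the set of vertices outside a set $X$ with a neighbour in $X$. The {\em degeneracy} $\delta$ of $G$ is the largest minimum degree of a subgraph. A subgraph on $t$ vertices has at most $\delta t$ edges, and $\delta \leq \sqrt{2m}$. An {\em asteroidal triple} (AT) is a set of three vertices such that, for each of them, say $x$, the other two lie in a common component of $G - N[x]$. This paper is about the complexity of recognizing the {\em AT-free} graphs, that is, the graphs with no such triple. We denote by $\omega$ the exponent of matrix multiplication, and $\tOh(\cdot)$ hides factors that are polylogarithmic in $n$. A running time is {\em truly subquadratic} if it is in $\Oh(m^{2-\varepsilon})$ for some $\varepsilon>0$.

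Asteroidal triples were introduced by Lekkerkerker and Boland in order to characterize interval graphs~\cite{LeB62}. The AT-free graphs also include the permutation graphs and the cocomparability graphs, and their linear structure has many algorithmic uses~\cite{BKKM99,COS97,COS99}. For instance, on an AT-free graph one can compute a dominating pair in linear time~\cite{COS99}, and all eccentricities in $\Oh(m^{3/2})$ time~\cite{Duc20}. Checking that the input is AT-free has so far been much more expensive than running these algorithms.

The direct recognition algorithm takes $\Oh(n^3)$ time. K\"ohler~\cite{Koh04} obtained the bound $\Oh(n^{2.82}+nm)$, along with better bounds for graphs with a sparse complement. Kratsch and Spinrad~\cite{KrS06} reached $\Oh(n^{2.82})$ time on all graphs. They also showed that the problem is at least as hard as triangle detection (see~\cite{HeK02} for the claw-free case). Very recently, Nogler, Totschnig and Vassilevska Williams~\cite{NTV26} matched this lower bound with a deterministic $\tOh(n^{\omega})$-time algorithm. This settles the complexity on {\em dense} graphs. However, all these algorithms start by tabulating the components of $G-N[x]$ for every vertex $x$, and this table has $\Theta(n^2)$ entries. To our knowledge, no truly subquadratic algorithm was known. We determine the complexity of the problem in terms of the size of the input.

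\begin{itemize}
\item {\bf Our main result} is a deterministic algorithm that finds an AT, or reports that there is none, in $\Oh(m^{\omega/2+\varepsilon})$ time for every $\varepsilon>0$. Without fast matrix multiplication it runs in $\tOh(m\delta) \subseteq \tOh(m^{3/2})$ time (Theorem~\ref{thm:main}).
\item Both exponents are optimal at every edge density, unless triangle detection can be improved (Proposition~\ref{prop:lower}). This follows by padding the known reduction.
\end{itemize}

Since $\omega<2.372$~\cite{ADV25}, the first bound is in $\Oh(m^{1.186})$. The bound $\omega \leq 9/4$ announced in~\cite{Ope26} would lower it to $\Oh(m^{9/8+\varepsilon})$. Our exponent equals that of~\cite{NTV26} when $m=\Theta(n^2)$, and it is strictly better whenever $m = \Oh(n^{2-\eta})$ for some $\eta>0$. On every class of bounded degeneracy, such as the planar graphs, the algorithm takes $\tOh(n)$ time.

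\smallskip
Our starting point is the method of Ducoffe for the diameter problem~\cite{Duc20}; see also~\cite{Duc22}. In an AT-free graph, nonadjacent vertices are often forced to have nested neighbourhoods. This happens inside the layers of a suitable breadth-first search~\cite{COS99,DKL17}, and for two out of any three vertices in the stable set of a split graph~\cite[Lemma 6]{Duc20}. Ducoffe uses such inclusions to discard all but $\Oh(\sqrt m)$ candidates, and then he runs one search per candidate. That work assumes that the input is AT-free, and it does not consider recognition. We apply the method to arbitrary graphs, in such a way that every missing inclusion exhibits an AT. It is used twice.
\begin{itemize}
\item In Sec.~\ref{sec:dec}, it prunes the vertices down to a constant number of candidates. Either three of them lead to an AT, or one of them has a small closed neighbourhood that is a balanced separator. We then recurse on induced subgraphs.
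\item In Sec.~\ref{sec:spread}, it shows that $\Oh(\sqrt m)$ searches suffice to detect an AT whose vertices are pairwise separated by this neighbourhood.
\end{itemize}
We also borrow two ideas from~\cite{NTV26}. One is to compute the components of many induced subgraphs at once, using witnesses of Boolean products. The other is to bound the number of distinct components, and then to look for a triangle among them. We need local versions of both (Lemmas~\ref{lem:components}, \ref{lem:few} and~\ref{lem:two}), which we prove in full.

\section{A decomposition by closed neighbourhoods}\label{sec:dec}

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{Matrix products.} A {\em witness} for a nonzero entry $(i,j)$ of a Boolean product $XY$ is an index $l$ with $X_{il}=Y_{lj}=1$. Throughout, $\gamma \in [2,3]$ is a constant such that the product of two $t \times t$ Boolean matrices, with a witness for every nonzero entry, can be computed deterministically in $\tOh(t^\gamma)$ time. The naive algorithm gives $\gamma=3$. By a theorem of Alon and Naor~\cite{AlN96}, every $\gamma \in (\omega,3]$ is admissible. By cutting the matrices into square blocks, we can multiply an $a \times b$ matrix by a $b \times c$ matrix, with witnesses, in time
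\begin{equation}\label{eq:mm}
\tOh\left(abc \cdot \min\{a,b,c\}^{\gamma-3}\right).
\end{equation}

\paragraph{Asteroidal triples.} An AT of an induced subgraph is also an AT of the whole graph. We use this fact without further mention. Our first lemma is a partial converse. Here and below, neighbourhoods are taken in the graph $F$ under consideration.

\begin{lemma}\label{lem:replace}
Let $p$ be a vertex of a graph $F$, let $B$ be a component of $F-N[p]$, and let $F'=F[B \cup N[p]]$. Let $\{x,y,z\}$ be an AT of $F$ with $x,y \in B$.
\begin{enumerate}
\item[(i)] If $z \notin B$, then $\{x,y,p\}$ is an AT of $F'$.
\item[(ii)] If $z \in B$, then $\{x,y,z\}$ is an AT of $F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u,v \in B$, and consider a path that starts at $u$, avoids $N[v]$ and leaves $B$. Its first vertex outside $B$ is adjacent to $p$, and $p \notin N[v]$. Therefore $u$ is joined to $p$ in $F'-N[v]$.

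For (i), apply this to an $xz$-path avoiding $N[y]$ and to a $yz$-path avoiding $N[x]$. In addition, $x$ and $y$ are joined inside $B$, which avoids $N[p]$. For (ii), take an $xy$-path avoiding $N[z]$. Either it stays in $B$, or both of its ends are joined to $p$ in $F'-N[z]$. The two other pairs are symmetric.
\end{proof}

Fix a vertex $p$ of $F$. We call the components of $F-N[p]$ the {\em parts}. For $x \notin N[p]$, let $P(x)$ be the part that contains $x$, and let $S(x)=N(P(x))$. Then
\begin{equation}\label{eq:trace}
N(x) \cap N[p] \subseteq S(x) \subseteq N(p).
\end{equation}
A vertex $x$ {\em covers} a set $S$ if $S \subseteq N(x)$. Two vertices $x,y \notin N[p]$ {\em cross} (with respect to $p$) if they lie in different parts, $x$ does not cover $S(y)$, and $y$ does not cover $S(x)$.

\begin{lemma}\label{lem:cross}
Let $x$ and $y$ lie in different parts.
\begin{enumerate}
\item[(i)] If $x$ covers $S(y)$, then $P(y)$ is a component of $F-N[x]$. Otherwise, $y$ and $p$ are in the same component of $F-N[x]$.
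\item[(ii)] If $z$ lies in a third part, then $\{x,y,z\}$ is an AT if and only if its vertices pairwise cross.
\item[(iii)] If $z \in N[p]$, then $\{x,y,z\}$ is an AT if and only if $x$ and $y$ cross and lie in a common component of $F-N[z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $P(y)$ is connected and disjoint from $N[x]$. Every vertex of $S(y) \setminus N(x)$ is adjacent to $p$, and $p \notin N[x]$. This proves (i).

In (ii) and (iii) we have $z \notin P(y)$. So, if $x$ covers $S(y)$, then $\{x,y,z\}$ is not an AT. By symmetry, the stated conditions are necessary. Conversely, under the condition of (ii), deleting the closed neighbourhood of one of the three vertices leaves the other two in the component of $p$. Under the condition of (iii), we have $z \in N[p] \setminus N[x]$. Hence both $y$ and $z$ are in the component of $p$ in $F-N[x]$. The same holds with $x$ and $y$ exchanged.
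\end{proof}

\subsection{Finding a pivot}

The proof of the next lemma has two steps. The first is a greedy pruning by inclusion, in the spirit of~\cite[Lemmas 6 and 7]{Duc20}. The second exploits the nesting of neighbourhoods in the layers of a breadth-first search (BFS).

\begin{lemma}\label{lem:pivot}
Let $F$ be a connected graph, and let $U$ be a set of $\nu \geq 24(d+1)$ vertices of degree at most $d$. In linear time we can compute either an AT of $F$, or a vertex $p \in U$ such that $|U \setminus B| \geq \nu/16$ for every component $B$ of $F-N[p]$.
\end{lemma}

\begin{proof}
Call $x \in U$ {\em bad} if $F-N[x]$ has a component $B_x$ with $|U \setminus B_x|<\nu/16$. This can be tested in linear time. Below we select a constant number of vertices of $U$, and we stop as soon as one of them is not bad. So we may assume that every selected vertex is bad, and we must find an AT.

Let $H$ be the set of vertices with at least $\nu/16$ neighbours in $U$. It is disjoint from $U$, because $d<\nu/16$. If $x$ is bad, then every vertex of $H$ has a neighbour in $B_x$, and therefore
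\begin{equation}\label{eq:heavy}
H \setminus N(x) \subseteq B_x.
\end{equation}

{\it Step 1.} Let $U_1=U$. For $i=1,2,3$, as long as $U_i \neq \emptyset$, select $p_i \in U_i$ that maximizes $|N(p_i) \cap H|$, and let
$$Q_i=\{u \in U_i \mid N(u) \cap H \subseteq N(p_i)\}, \qquad U_{i+1}=U_i \setminus (Q_i \cup N(p_i)).$$
Note that $p_i \in Q_i$. Suppose that $p_3$ exists. For $i<j$, the vertices $p_i$ and $p_j$ are distinct and nonadjacent. Moreover, $N(p_j) \cap H$ is not a subset of $N(p_i) \cap H$, and it is not larger. So these two sets are incomparable. Thus, for all $i \neq j$, some vertex of $H$ is adjacent to $p_j$ but not to $p_i$. By~(\ref{eq:heavy}), this gives $p_j \in B_{p_i}$. Hence $\{p_1,p_2,p_3\}$ is an AT.

From now on, assume that $p_3$ does not exist. Then $|Q_i| \geq \nu/2-d$ for some $i \leq 2$. We write $p=p_i$ and $Q=Q_i$.

\smallskip
{\it Step 2.} Select any $r \in U \cap B_p$, and let $W=Q \cap B_p \cap B_r$. We have $|W|>3\nu/8-d$. Run a BFS from $r$ in the connected graph $F[B_p]$. Let $\ell(v)$ be the distance from $r$ to $v$ in this graph. The {\em parents} of $v$ are its neighbours $v' \in B_p$ with $\ell(v')=\ell(v)-1$. Since $W \subseteq B_r$, we have $\ell(w) \geq 2$ for all $w \in W$. Bucket sort $W$ by increasing value of $\ell$, and break ties by decreasing number of parents. Select a median $x$ of this order, and let $s$ be a parent of $x$. Since $s \in B_p$ is not adjacent to $p$, and $x \in Q$, we have $s \notin H$.

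Let $W^-$ (resp., $W^+$) contain the vertices of $W \setminus (N(x) \cup N(s))$ that come before $x$ (resp., after $x$). Each of these two sets has size at least
$$\frac{|W|}{2}-1-d-\frac{\nu}{16} \;>\; \frac{\nu}{8}-\frac{3d}{2}-1 \;\geq\; \frac{\nu}{16}.$$
Since $x$ is bad, we can pick $w \in W^- \cap B_x$ and $y \in W^+ \cap B_x$. We claim that $\{r,x,y\}$ is an AT.
\begin{itemize}
\item The vertices $x$ and $y$ both lie in the component $B_r$ of $F-N[r]$.
\item Start at $x$, go to $s$, and follow parents down to $r$. Neither $x$ nor $s$ is in $N[y]$. All later vertices $v$ satisfy $\ell(v) \leq \ell(x)-2 \leq \ell(y)-2$. So this path avoids $N[y]$.
\item The vertex $w$ has a parent $w' \notin N[x]$. This is clear if $\ell(w)<\ell(x)$. If $\ell(w)=\ell(x)$, it holds because $w$ has at least as many parents as $x$, and $s$ is not one of them. Following parents from $w'$, we reach $r$ through vertices $v$ with $\ell(v) \leq \ell(x)-2$. So $w$ is joined to $r$ in $F-N[x]$. Thus $r$ and $y$ both lie in $B_x$. \qedhere
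\end{itemize}
\end{proof}

\subsection{The decomposition}

We build a rooted tree whose nodes are connected induced subgraphs of $G$, each with at least two vertices. The root is $G$. Every node $F$ has $n_F$ vertices and $m_F$ edges, and it receives a set $K_F \subseteq V(F)$ of size $k_F$. Let $L=\lceil 64 \ln n \rceil$. To process $F$, set $d=\lfloor 4m_F/n_F \rfloor$ and $D=d+1$. Since $n_F/2 \leq m_F \leq \delta n_F$, we have
\begin{equation}\label{eq:D}
n_F D \leq 6m_F \qquad \text{and} \qquad D \leq 4\delta+1.
\end{equation}
\begin{itemize}
\item {\it Case $n_F \leq 64LD$.} Then $F$ is a leaf, and $K_F=V(F)$.
\item {\it Case $n_F>64LD$.} The set $U$ of vertices of degree at most $d$ in $F$ has size at least $n_F/2 \geq 24D$. We apply Lemma~\ref{lem:pivot} to it, and we halt if we get an AT. Otherwise we get a vertex $p$, the {\em pivot} of $F$, and we set $K_F=N[p]$. Every part with at least $LD$ vertices forms a {\em group} by itself. We pack the other parts greedily into groups of between $LD$ and $2LD$ vertices, with possibly one smaller group. For every group $X$, the graph $F[X \cup K_F]$ is a child of $F$.
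\end{itemize}
Call an AT of a node $F$ {\em spread} if no two of its vertices lie in the same component of $F-K_F$. In a leaf, every AT is spread. In what follows, a node counts as one of its own descendants.

\begin{proposition}\label{prop:dec}
In $\Oh(m\log n)$ time, the above construction either finds an AT of $G$, or it produces a tree in which every node $F$ has the following properties.
\begin{enumerate}
\item[(a)] $k_F=\Oh(L\delta)$ and $n_Fk_F=\Oh(Lm_F)$.
\item[(b)] The descendants of $F$ have $\Oh(Ln_F)$ vertices and $\Oh(Lm_F)$ edges in total.
\item[(c)] Every edge of $F$ belongs to some descendant $F'$ such that $K_{F'}$ contains an end of the edge.
\end{enumerate}
Moreover, if $G$ has an AT, then some node of this tree has a spread AT.
\end{proposition}

\begin{proof}
In both cases $k_F \leq 64LD$, so (a) follows from~(\ref{eq:D}).

Let $F$ be an inner node. By Lemma~\ref{lem:pivot}, every part has at most $31n_F/32$ vertices. The same bound holds for every group, because $2LD \leq n_F/32$. Since $k_F \leq D \leq n_F/64$, every child has at most $63n_F/64$ vertices. So the depth of the tree is at most $L$. The number $g$ of groups is at most $n_F/(LD)+1 \leq 2n_F/(LD)$. Only the vertices and edges of $F[K_F]$ are shared between children. Hence the children of $F$ have in total at most
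$$n_F+gD \leq (1+2/L)\,n_F \ \text{ vertices} \quad \text{and} \quad m_F+gD^2/2 \leq (1+6/L)\,m_F \ \text{ edges}.$$
Therefore, the descendants of $F$ at any fixed depth have at most $e^2n_F$ vertices and $e^6m_F$ edges in total. This proves (b). Processing $F$ and writing down its children takes $\Oh(m_F)$ time, so (b) also gives the running time.

An edge of $F$ with no end in $K_F$ lies inside a part, and so inside a child. Thus (c) follows by induction. Finally, suppose that $G$ has an AT, and let $F$ be a deepest node with an AT. If this AT were not spread, then some child of $F$ would have an AT by Lemma~\ref{lem:replace}.
\end{proof}

\section{Detecting a spread triple}\label{sec:spread}

In this section we assume that the tree of Proposition~\ref{prop:dec} has been built, and we prove the following.

\begin{proposition}\label{prop:spread}
For every node $F$, in $\tOh(m_F\delta^{\gamma-2})$ time we can either find an AT of $F$ or conclude that $F$ has no spread AT.
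\end{proposition}

Fix $F$, and write $K=K_F$ and $k=k_F$. We say that a computation is {\em cheap} if it takes $\tOh(m_F\delta^{\gamma-2})$ time. By Proposition~\ref{prop:dec}(a), any computation in $\tOh(m_F+n_Fk^{\gamma-1})$ time is cheap. This includes all computations in $\tOh(n_Fk)$ time. By~(\ref{eq:mm}), it also includes every Boolean product with one dimension in $\tOh(n_F)$ and two dimensions in $\tOh(k)$.

\subsection{One search per vertex of the separator}

For $\gamma=3$, the next lemma amounts to $k$ graph searches. In general we use the merging procedure of~\cite{NTV26}. That procedure multiplies by the adjacency matrix, which is too large here. We split this matrix along the tree, as is done in nested dissection~\cite{LRT79}.

\begin{lemma}\label{lem:components}
The components of $F-N[z]$, for all $z \in K$, can be computed cheaply.
\end{lemma}

\begin{proof}
A {\em query} consists of sets $Y_z \subseteq V(F)$, for $z \in K$. Its answer gives, for all $v \in V(F)$ and $z \in K$, a neighbour of $v$ in $Y_z$ if there is one. We first show that answering a query is cheap.

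Let $Y$ be the $V(F) \times K$ incidence matrix of the sets $Y_z$, and let $Y[X]$ be its restriction to the rows in $X$. For every descendant $F'$ of $F$, let $M$ be the $K_{F'} \times V(F')$ adjacency matrix. We compute $M \cdot Y[V(F')]$ and $M^{\top} \cdot Y[K_{F'}]$, with witnesses. By Proposition~\ref{prop:dec}(c), every edge of $F$ occurs in one of the matrices $M$, so these witnesses answer the query. Since $k_{F'} \leq n_{F'}$, by~(\ref{eq:mm}) the cost for $F'$ is
$$\tOh\left(n_{F'} \cdot \max\{k,k_{F'}\} \cdot \min\{k,k_{F'}\}^{\gamma-2}\right) \subseteq \tOh\left((n_{F'}k+n_{F'}k_{F'})\,\delta^{\gamma-2}\right).$$
By Proposition~\ref{prop:dec}(a,b), the sum of $n_{F'}k$ over all descendants is in $\tOh(n_Fk) \subseteq \tOh(m_F)$. The sum of $n_{F'}k_{F'}$ is in $\tOh(m_F)$ as well. So a query is cheap.

For every $z \in K$, we maintain a partition of $V(F) \setminus N[z]$ into connected classes, starting from singletons. In one round, we number the classes of each partition in binary. For every position $j$ and every bit $b$, we make the query in which $Y_z$ is the union of the classes for $z$ whose $j$-th bit is $b$. Then we merge the classes for $z$ along all the edges of $F-N[z]$ that were returned for $z$.

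Suppose that a class is not a component. It contains a vertex $v$ with a neighbour in another class, and the numbers of the two classes differ in some position. So, in one of the queries, $v$ is outside $Y_z$ and has a neighbour in $Y_z$. Hence the class of $v$ gets merged. The number of classes that are not components is therefore at least halved in each round. We are done after $\Oh(\log n)$ rounds, each with $\Oh(\log n)$ queries and $\tOh(n_Fk)$ further work.
\end{proof}

\subsection{Triples with at least two vertices in the separator}

A {\em block} is a set $B$ that meets $K$ and is a component of $F-N[x]$ for some $x \in K$. Every such $x \in K$ is an {\em owner} of $B$. Let $\mu(B)$ be the number of owners of $B$. The components given by Lemma~\ref{lem:components} have total size at most $n_Fk$. By sorting them, we can cheaply list the distinct blocks and their owners.

\begin{lemma}\label{lem:few}
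We can cheaply either find an AT of $F$ or conclude that there are $\Oh(k(1+\log k))$ blocks.
\end{lemma}

\begin{proof}
For every $x \in K$, sort the blocks owned by $x$ by increasing value of $\mu$. Suppose first that, for some $x$ and some integer $s \geq 1$, the vertex $x$ owns $t \geq 4s-1$ blocks $B_1,\ldots,B_t$ with at most $s$ owners each. These blocks are disjoint. Pick $y_i \in B_i \cap K$ for every $i$. Say that two indices $i \neq j$ {\em conflict} if $y_i$ owns $B_j$ or $y_j$ owns $B_i$.

Each $B_j$ has at most $s-1$ owners other than $x$. So any $t'$ indices span at most $(s-1)t'$ conflicts, and one of them conflicts with at most $2s-2$ of the others. Choose such an index, discard it and the indices in conflict with it, and repeat. Since $t>2(2s-1)$, we obtain three indices without a conflict, in $\Oh(k^2)$ time. By Lemma~\ref{lem:cross}(i), applied with $x$ in the role of $p$, the three corresponding vertices $y_i$ pairwise cross with respect to $x$. They form an AT by Lemma~\ref{lem:cross}(ii).

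If there are no such $x$ and $s$, then the $j$-th block $B$ of any owner satisfies $\mu(B) \geq j/4$. A vertex owns at most $k$ blocks. So the number of blocks is
$$\sum_{x \in K} \ \sum_{B \text{ owned by } x} \frac{1}{\mu(B)} \;\leq\; k\sum_{j=1}^{k}\frac{4}{j} \;\leq\; 4k(1+\ln k). \qedhere$$
\end{proof}

\begin{lemma}\label{lem:two}
We can cheaply either find an AT of $F$ or conclude that no AT of $F$ has two or more vertices in $K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:few}, we may assume that there are $\tOh(k)$ blocks. Fix one owner $o(B)$ for every block $B$. Two blocks $B,B'$ are {\em linked} if $o(B) \in B'$ and $o(B') \in B$. We search for the following two configurations.
\begin{itemize}
\item {\it Three pairwise linked blocks.} Their three chosen owners form an AT, by definition.
\item {\it Two linked blocks $B,B'$ with a common vertex $z \notin K$.} Here $F$ is an inner node, with some pivot $p$. The vertices $o(B),o(B') \in N[p]$ are distinct and nonadjacent, so both are neighbours of $p$. The path $o(B),p,o(B')$ avoids $N[z]$. Hence $\{o(B),o(B'),z\}$ is an AT.
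\end{itemize}
For the first search, we square the adjacency matrix of the link relation. For the second, we multiply the incidence matrix between the blocks and $V(F) \setminus K$ by its transpose. Both products are cheap, and their witnesses provide the AT.

Conversely, let $\{x,y,z\}$ be an AT with $x,y \in K$. For each vertex $v$ of the triple, let $C_v$ be the component of $F-N[v]$ that contains the other two. Then $C_x$ and $C_y$ are blocks, and so is $C_z$ if $z \in K$. By Lemma~\ref{lem:replace}(i), replacing $x$ with $o(C_x)$ gives an AT again. This replacement changes none of the three components. Indeed, $C_x$ is also a component of $F-N[o(C_x)]$, while $C_y$ is determined by $y$ and $z$, and so is $C_z$. In the same way we replace $y$ with $o(C_y)$, and then $z$ with $o(C_z)$ if $z \in K$. The resulting AT shows that one of the two configurations is present.
\end{proof}

\subsection{Triples with at most one vertex in the separator}

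We now assume that $F$ is an inner node with pivot $p$, so that $K=N[p]$. Parts and crossings are taken with respect to $p$. Let ${\cal S}$ be the family of the distinct sets $N(P)$, where $P$ ranges over the parts. A {\em chain} is a family that is totally ordered by inclusion.

\begin{lemma}\label{lem:chains}
We can cheaply either find an AT of $F$, or compute both of the following:
\begin{itemize}
\item a partition of ${\cal S}$ into two (possibly empty) chains ${\cal S}_1,{\cal S}_2$, where $|{\cal S}| \leq 2k$;
\item a table that records, for all $x \notin K$ and $S \in {\cal S}$, whether $x$ covers $S$.
\end{itemize}
\end{lemma}

\begin{proof}
We compute ${\cal S}$ in $\Oh(m_F+n_Fk)$ time, by sorting incidence vectors. Suppose that three parts have pairwise incomparable neighbourhoods, and pick one vertex in each. By~(\ref{eq:trace}) these vertices pairwise cross, so they form an AT by Lemma~\ref{lem:cross}(ii). If $|{\cal S}|>2k$, then three members of ${\cal S}$ have the same size, and we are in this situation.

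Otherwise, observe that $S \subseteq S'$ if and only if $S$ is disjoint from $K \setminus S'$. So one cheap product gives the incomparability graph of ${\cal S}$. A second one finds a triangle in this graph if there is any, and hence an AT. If there is no triangle, then ${\cal S}$ is the union of two chains by Dilworth's theorem~\cite{Dil50}. We obtain them by $2$-colouring the incomparability graph. Finally, $x$ covers $S$ if and only if $S$ is disjoint from $K \setminus N(x)$, so a third cheap product gives the table.
\end{proof}

From now on, we assume that the chains and the table are available, as well as the numbers $|N(x) \cap K|$ and $|S(x)|$ for all $x \notin K$. In particular, we can test in constant time whether two vertices cross. The next lemma avoids testing all pairs.

\begin{lemma}\label{lem:pair}
Given $Z \subseteq V(F) \setminus K$, in $\tOh(|Z|)$ time we can find two crossing vertices of $Z$, or conclude that there are none.
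\end{lemma}

\begin{proof}
For distinct parts $P,P'$ that meet $Z$, write $P \succeq P'$ if every vertex of $Z \cap P$ covers $N(P')$. The set $Z \cap (P \cup P')$ contains a crossing pair if and only if neither $P \succeq P'$ nor $P' \succeq P$. We can test this, and find such a pair, in time linear in the size of that set. Let
$$a(P)=\min_{x \in Z \cap P}|N(x) \cap K|, \qquad b(P)=|N(P)|.$$
By~(\ref{eq:trace}) we have $a(P) \leq b(P)$. If $P \succeq P'$, then also $N(P') \subseteq N(P)$ and $b(P') \leq a(P)$.

Sort the parts that meet $Z$ as $P_1,\ldots,P_q$, by nondecreasing value of $a+b$, and test only the consecutive pairs. This takes $\tOh(|Z|)$ time. Suppose that no crossing pair is found. We claim that $P_{i+1} \succeq P_i$ for every $i<q$. Indeed, we may assume that $P_i \succeq P_{i+1}$. Then
$$a(P_{i+1}) \leq b(P_{i+1}) \leq a(P_i) \leq b(P_i),$$
and the sorted order forces these four numbers to be equal. Hence $N(P_i)=N(P_{i+1})$, and every vertex of $Z \cap P_{i+1}$ covers this set. This proves the claim.

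It follows that $N(P_1) \subseteq \cdots \subseteq N(P_q)$. For $j \geq 2$, every vertex of $Z \cap P_j$ covers $N(P_{j-1})$, and so it covers $N(P_i)$ for all $i<j$. Thus no two vertices of $Z$ cross.
\end{proof}

It remains to handle the triples that meet three different parts. For these, we discard dominated candidates until only $\Oh(k)$ are left.

\begin{lemma}\label{lem:prune}
We can cheaply compute a set $T \subseteq V(F) \setminus K$ of at most $12k$ vertices with the following property. If there exist three pairwise crossing vertices, then there exist three such vertices of which one is in $T$.
\end{lemma}

\begin{proof}
For $i \in \{1,2\}$ and $x \notin K$, let $c_i(x)$ be the number of members of ${\cal S}_i$ covered by $x$. Since ${\cal S}_i$ is a chain, these are its $c_i(x)$ smallest members. For every part $P$, choose $z_i(P) \in P$ that minimizes $c_i$. For every $S \in {\cal S}$ and $i \in \{1,2\}$, consider the parts $P$ with $N(P)=S$. Keep three of them with the smallest values $c_i(z_i(P))$, or all of them if there are fewer than three, and put their vertices $z_i(P)$ in $T$. Then $|T| \leq 6|{\cal S}| \leq 12k$, and the computation takes $\tOh(n_Fk)$ time.

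Let $x,y,z$ pairwise cross. Since there are only two chains, we may name these vertices so that $S(x)$ and $S(y)$ belong to the same chain ${\cal S}_i$. We claim that some $z' \in T$ satisfies
$$S(z')=S(z), \qquad c_i(z') \leq c_i(z), \qquad P(z') \notin \{P(x),P(y)\}.$$
If $P(z)$ was kept for the pair $(S(z),i)$, take $z'=z_i(P(z))$. Otherwise three parts were kept for this pair. One of them, say $P$, differs from both $P(x)$ and $P(y)$, and we take $z'=z_i(P)$.

Neither $x$ nor $y$ covers $S(z')=S(z)$. Every member of ${\cal S}_i$ covered by $z'$ is also covered by $z$, so $z'$ covers neither $S(x)$ nor $S(y)$. Hence $x,y,z'$ pairwise cross.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
We first apply Lemmas~\ref{lem:components} and~\ref{lem:two}. If no AT is found, then every AT of $F$ has at most one vertex in $K$. This finishes the proof if $F$ is a leaf. Otherwise we apply Lemma~\ref{lem:chains}. If there is still no AT found, two kinds of spread AT remain.
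\begin{itemize}
\item {\it Exactly one vertex is in $K$.} For every $z \in K$ and every component $C$ of $F-N[z]$, we apply Lemma~\ref{lem:pair} to $C \setminus K$. By Lemma~\ref{lem:cross}(iii), a crossing pair in this set forms an AT with $z$, and every spread AT of this kind yields such a pair.
\item {\it No vertex is in $K$.} For every $z \in T$, we list the vertices that cross $z$, and we apply Lemma~\ref{lem:pair} to them. By Lemma~\ref{lem:cross}(ii), a crossing pair among them forms an AT with $z$. By Lemmas~\ref{lem:cross}(ii) and~\ref{lem:prune}, we find such a pair whenever there is a spread AT of this kind.
\end{itemize}
In both cases we spend $\tOh(n_F)$ time on each of $\Oh(k)$ vertices $z$, which is cheap.
\end{proof}

\section{The complexity of recognition}

\subsection{The algorithm}

We can now combine the two previous sections.

\begin{theorem}\label{thm:main}
Let $\gamma$ be as in Sec.~\ref{sec:prelim}. There is a deterministic algorithm that, given a connected graph with $m$ edges and degeneracy $\delta$, outputs an AT or correctly reports that the graph is AT-free, in $\tOh(m\delta^{\gamma-2})$ time.

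In particular, AT-free graphs can be recognized in $\Oh(m^{\omega/2+\varepsilon})$ time for every $\varepsilon>0$. They can also be recognized in $\tOh(m\delta) \subseteq \tOh(m^{3/2})$ time by a combinatorial algorithm.
\end{theorem}

\begin{proof}
We build the tree of Proposition~\ref{prop:dec}, and then we apply Proposition~\ref{prop:spread} to every node. Any AT found on the way is an AT of an induced subgraph of $G$, and so of $G$. If none is found, then no node has a spread AT, and $G$ is AT-free by Proposition~\ref{prop:dec}. By Proposition~\ref{prop:dec}(b), applied to the root, the total time is
$$\Oh(m\log n)+\sum_F \tOh(m_F\delta^{\gamma-2})=\tOh(m\delta^{\gamma-2}).$$
This is in $\tOh(m^{\gamma/2})$, because $\delta \leq \sqrt{2m}$. The last two statements follow by taking $\gamma=\min\{3,\omega+\varepsilon\}$ and $\gamma=3$, respectively.
\end{proof}

\subsection{Digression: optimality of the exponent}

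The reduction from triangle detection to AT detection is known~\cite{KrS06} (see also~\cite{NTV26}). We recall it here, and we pad it so that it applies at every density.

\begin{proposition}\label{prop:lower}
Given a graph $\Gamma$ on $h$ vertices and an integer $t$ with $0 \leq t \leq h^2$, we can construct in $\Oh(h^2)$ time a connected graph with $3h+4+t$ vertices and $\Theta(h^2)$ edges that has an AT if and only if $\Gamma$ has a triangle.
\end{proposition}

\begin{proof}
Take three copies $V_1,V_2,V_3$ of $V(\Gamma)$, and make each of them a clique. For $i \neq j$, join the copy of $u$ in $V_i$ to the copy of $v$ in $V_j$ unless $uv \in E(\Gamma)$. Add a triangle $w_1w_2w_3$, and join $w_i$ to all of $V_j$ for both $j \neq i$. The non-neighbours of $w_i$ form the clique $V_i$, so $w_i$ is in no independent triple. Hence the independent triples have one vertex in each $V_i$, and they correspond to the triangles of $\Gamma$. Every such triple is an AT, since its two vertices outside $V_i$ are joined through $w_i$.

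Finally, add a universal vertex, and attach $t$ pendant vertices to it. Deleting any closed neighbourhood removes the universal vertex and isolates the remaining pendant vertices. So this step does not change the set of ATs.
\end{proof}

Varying $t$ yields every density from $m=\Theta(n^2)$ to $m=\Theta(n)$. At any of these densities, a recognition algorithm running in $\Oh(m^b)$ time, with $b \geq 1$, would detect triangles in $\Oh(h^{2b})$ time. So the exponent $\omega/2$ in Theorem~\ref{thm:main} is optimal under the hypothesis that triangle detection requires $h^{\omega-o(1)}$ time. Likewise, a combinatorial algorithm with $b<3/2$ would give a truly subcubic combinatorial algorithm for triangle detection, and hence for Boolean matrix multiplication~\cite{VWW18}.

\smallskip
We end with a question about larger asteroidal sets. These are the sets $A$ such that, for every $x \in A$, all of $A \setminus \{x\}$ lies in one component of $G-N[x]$. For a fixed $q \geq 4$, can an asteroidal set of size $q$ be detected as fast as a $q$-clique in a graph on $\tOh(\sqrt m)$ vertices? Our recursion does not apply directly, because Lemma~\ref{lem:replace} would replace all the vertices outside a part by a single pivot.

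\begin{thebibliography}{99}

\bibitem{ADV25}
J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou.
More asymmetry yields faster matrix multiplication.
In {\em SODA}, 2025.

\bibitem{AlN96}
N.~Alon and M.~Naor.
Derandomization, witnesses for Boolean matrix multiplication and construction of perfect hash functions.
{\em Algorithmica}, 16, 1996.

\bibitem{BoM08}
J.~A. Bondy and U.~S.~R. Murty.
{\em Graph Theory}. Springer, 2008.

\bibitem{BKKM99}
H.~Broersma, T.~Kloks, D.~Kratsch, and H.~M\"uller.
Independent sets in asteroidal triple-free graphs.
{\em SIAM J. Discrete Math.}, 12, 1999.

\bibitem{COS97}
D.~G. Corneil, S.~Olariu, and L.~Stewart.
Asteroidal triple-free graphs.
{\em SIAM J. Discrete Math.}, 10, 1997.

\bibitem{COS99}
D.~G. Corneil, S.~Olariu, and L.~Stewart.
Linear time algorithms for dominating pairs in asteroidal triple-free graphs.
{\em SIAM J. Comput.}, 28, 1999.

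\bibitem{Dil50}
R.~P. Dilworth.
A decomposition theorem for partially ordered sets.
{\em Ann. of Math.}, 51, 1950.

\bibitem{DKL17}
F.~F. Dragan, E.~K\"ohler, and A.~Leitert.
Line-distortion, bandwidth and path-length of a graph.
{\em Algorithmica}, 77, 2017.

\bibitem{Duc20}
G.~Ducoffe.
Around the diameter of AT-free graphs.
arXiv:2010.15814, 2020.

\bibitem{Duc22}
G.~Ducoffe.
Obstructions to faster diameter computation: Asteroidal sets.
arXiv:2209.12438, 2022.

\bibitem{HeK02}
H.~Hempel and D.~Kratsch.
On claw-free asteroidal triple-free graphs.
{\em Discrete Appl. Math.}, 121, 2002.

\bibitem{Koh04}
E.~K\"ohler.
Recognizing graphs without asteroidal triples.
{\em J. Discrete Algorithms}, 2, 2004.

\bibitem{KrS06}
D.~Kratsch and J.~Spinrad.
Between $O(nm)$ and $O(n^\alpha)$.
{\em SIAM J. Comput.}, 36, 2006.

\bibitem{LeB62}
C.~G. Lekkerkerker and J.~C. Boland.
Representation of a finite graph by a set of intervals on the real line.
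{\em Fund. Math.}, 51, 1962.

\bibitem{LRT79}
R.~J. Lipton, D.~J. Rose, and R.~E. Tarjan.
Generalized nested dissection.
{\em SIAM J. Numer. Anal.}, 16, 1979.

\bibitem{NTV26}
J.~Nogler, A.~Totschnig, and V.~Vassilevska Williams.
Asteroidal triples and friends in (likely necessary) matrix multiplication time.
arXiv:2610.22133, 2026.

\bibitem{Ope26}
OpenAI.
An upper bound of $9/4$ for the matrix multiplication exponent.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{VWW18}
V.~Vassilevska Williams and R.~R. Williams.
Subcubic equivalences between path, matrix, and triangle problems.
{\em J. ACM}, 65, 2018.

\end{thebibliography}

\end{document}
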